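\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\mass{\mathbf{M}}
\newcommand\FV{\mathrm{FV}}
\newcommand\calS{\mathcal{S}}
\newcommand\calE{\mathcal{E}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Doubling of curves and dimension dependence\\[1mm]
of filling inequalities for integral 1-currents\\[5mm]}
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.8\textwidth}\small
Abstract: The least area bounded by a closed curve in $\R^n$ is controlled by
the least area bounded by twice the curve, and even by its least area with real
multiplicities. The known constants depend on $n$. We prove that they must grow
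at least like $\log n$, already for the double of a smooth Jordan curve. For
fillings by squares of the cubic lattice we prove that they grow at least like
a power of $n$. The curves come from graphs of large girth which are placed in
a discrete cube. The bound on the dimension of the cube rests on a theorem which
recovers a sparse function on a finite vector space from a few
low-dimensional images.
\end{minipage}
\end{center}

\section{Introduction}
A closed oriented curve in $\R^n$ defines an integral $1$-current $T$ without
boundary. The value of the oriented Plateau problem for $T$ is
\begin{equation*}
\FV(T)=\min\{\mass(U):\ U \text{ an integral $2$-current},\ \partial U=T\}\,.
\end{equation*}
If real multiplicities are allowed, the problem becomes convex, and its value is
$\FV_\R(T)=\inf_k \FV(kT)/k$. For $n\le 3$ the two values coincide
\cite{Federer74}. In $\R^4$ they do not: L.~C.~Young \cite{LCYoung} found a
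curve with $\FV(2T)<2\FV(T)$, and Morgan \cite{Morgan} and White \cite{White}
treated higher multiples. White asked whether the saving is limited by a
constant factor \cite[Problem 1.13(c)]{Brothers}.

In each fixed dimension the answer is positive. R.~Young \cite{RYoung} proved
that
\begin{equation}\label{eqyoung}
\FV(T)\le C_n\,\FV(2T)\,,
\end{equation}
and similarly for any fixed multiple. Very recently Gennaioli, Marinucci,
Rindler and Turnbull \cite{GMRT} obtained
\begin{equation}\label{eqgmrt}
\FV(T)\le C'_n\,\FV_\R(T)\,.
\end{equation}
Both papers treat cycles of any dimension. Both work first in the cubic lattice,
where (\ref{eqgmrt}) bounds the integrality gap of an integer linear program
\cite[Corollary 1.8]{GMRT}. These results leave open whether, for curves, the
constants can be taken independent of $n$. The classical examples give no
information on this point, since they lie in $\R^4$.

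We show here that they cannot, and that both $C_n$ and $C_n'$ are at least
$c\log n$. In the lattice the corresponding constants are at least $c\,n^c$.
The precise statement is Theorem \ref{theomain}. The lattice examples lie in the
unit cube, where the growth is at most linear, so that in this setting only the
exponent remains undetermined. In the Euclidean case we do not prove a matching
upper bound.

The curves are obtained in Section \ref{secfill} from a graph $X$ with a family of
closed paths, called faces, which cover each edge twice. Half the sum of the
faces is an integral cycle $T$. The graph is placed in $\R^n$ in such a way that
one advances very slowly when following a face. This makes the faces, and hence
$2T$, cheap to fill. The faces are however far from being coherently orientable.
As a consequence every cycle homologous to $T$ in a large neighbourhood of $X$ is
long, and a filling of $T$ has to spend area at every scale.

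The main difficulty is to find such a graph in low dimension. Graphs of large
girth can be embedded in discrete cubes by passing to homology covers, an idea
due to Arzhantseva, Guentner and \v Spakula \cite{AGS}, see also
\cite{Ostrovskii}. This needs one coordinate for each edge of the base graph, a
number exponential in the girth. In Section \ref{secgraph} we construct a much
smaller cover, for which polynomially many coordinates suffice. Its definition
uses the testing theorem proved in Section \ref{secprelim}. The link between
locally testable codes and small graphs which resemble a cube comes from
\cite{BGHMRS,GVZ}. Our proof of the testing theorem combines the expansion
property of multiplicity codes found by Kalev and Ta-Shma \cite{KT} with a
version for lists of the three-dimensional product test \cite{BS}. It then
proceeds by a recursion similar to the composition of proofs in \cite{AS}.

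\section{Preliminary results on sparse charges}\label{secprelim}
\subsection{Definitions and notation}
A \emph{charge} on a finite set $E$ is a function $x:E\to\F_3$. We write $|x|$
for the number of points of its support, and $\one_e$ for the unit charge at $e$.
The \emph{image} of $x$ under a map $\phi:E\to E'$ is the charge
\begin{equation*}
\phi_*x(e')=\sum_{\phi(e)=e'}x(e)\,.
\end{equation*}
Clearly $|\phi_*x|\le|x|$. An element of a set $L\subset E$ is \emph{single} for
$\phi$ if no other element of $L$ has the same image. At most
$2(|L|-|\phi(L)|)$ elements of $L$ are not single.

In this section $p$ is a prime, $\F=\F_p$, and all vector spaces are
finite-dimensional over $\F$. Let $s\ge2$ be an integer and let $f$ be a
polynomial in one variable $z$ with coefficients in a vector space. The
\emph{jet} $j_af$ at $a\in\F$ is the class of $f$ modulo $(z-a)^s$.

Throughout the paper $c$ and $C$ denote positive absolute constants, whose value
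may change from line to line.

\subsection{Separation}
A few jets suffice to tell apart the elements of a large set of polynomials.
The next lemma and its proof are a variant of the main result of \cite{KT}.

\begin{lemma}[Separation]\label{lemsep}
Let $s\ge 2$ and $1\le k\le p$. Let $Z\subset\F$ have $q\ge1$ elements, and let
$\eps\ge 3ks\,p^{4/s}/q$. Then every set $L$ of at most $p$ vector-valued
polynomials of degree less than $k$ obeys
\begin{equation}\label{eqsepset}
\sum_{a\in Z}|j_a(L)|\ge(1-\eps)q|L|\,.
\end{equation}
Every charge $x$ on these polynomials with $|x|\le p$ obeys
\begin{equation}\label{eqsepcharge}
\sum_{a\in Z}|(j_a)_*x|\ge(1-2\eps)q|x|\,.
\end{equation}
\end{lemma}
\begin{proof}
The second inequality follows from the first by counting the single elements of
the support. To prove the first, set $\mu=\lceil 2p^{4/s}\rceil$ and
$\Delta=s\mu$, so that $\Delta k\le\eps q$. We can assume $\eps<1$, and therefore
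$\Delta<p$. It suffices to find, in every nonempty $L$, an element which is single
for $j_a$ for all but $\Delta k$ values of $a$. One then removes this element and
argues by induction.

We identify the space of coefficients with an extension field of $\F$. For a
polynomial $Q$ in the variables $X_0,\dots,X_{s-1}$ over this field we write
$Q[f]=Q(f,f',\dots,f^{(s-1)})$. The polynomials $Q$ of degree at most $\Delta$
form a space of dimension
\begin{equation*}
\binom{\Delta+s}{s}>\mu^s\ge\mu\,2^{s-1}p^2\ge\Delta k|L|\,,
\end{equation*}
and $Q[f]=0$ amounts to at most $\Delta k$ linear conditions. Hence there is a
nonzero $Q$ of degree at most $\Delta$ with $Q[f]=0$ for all $f\in L$. We take one
of least degree. It is not constant, and we let $X_l$ be the last variable on
which it depends. Since $\Delta<p$ we have $\partial_lQ\ne0$. By minimality there
is $f\in L$ such that $S=(\partial_lQ)[f]$ is not the zero polynomial. It has at
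most $\Delta k$ zeros.

Assume that $S(a)\ne0$ and that $j_ag=j_af$ for some $g\in L\setminus\{f\}$. Then
$g-f$ vanishes at $a$ to some order $m$ with $s\le m<p$, and for $i<s$ its $i$-th
derivative vanishes to order exactly $m-i$. Expanding $Q$ gives
\begin{equation*}
0=Q[g]-Q[f]\equiv S\cdot(g-f)^{(l)}\mod (z-a)^{m-l+1}\,,
\end{equation*}
which is a contradiction.
\end{proof}

\subsection{Gluing and testing}
In the next two lemmas we fix an integer $s$ and a number $M\ge1$ with
\begin{equation}\label{eqparam}
s\ge1000\,,\qquad q=\lceil s^{10}p^{4/s}\rceil\,,\qquad 6qM\le p\,,
\end{equation}
and a set $Z\subset\F$ with $q$ elements. Lemma \ref{lemsep} then applies to all
$k\le s^6$, with $\eps=3/s^3$.

Let $V$ be the space of polynomials in $z_1,z_2,z_3$ of degree less than $s^2$ in
each variable. It has dimension $s^6$. A \emph{plane}, \emph{line} or \emph{point}
is a subset $\sigma$ of $Z^3$ given by one, two or three equations of the form
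$z_i=a_i$, with distinct indices $i$. We let $j_\sigma:V\to V_\sigma$ be the
reduction modulo the corresponding polynomials $(z_i-a_i)^s$. The space $V_\sigma$
has dimension $s^5$, $s^4$ or $s^3$, respectively. For $\sigma'\subset\sigma$ there
is a natural restriction $V_\sigma\to V_{\sigma'}$.

\begin{lemma}[Gluing]\label{lemglue}
For each plane $\pi$ let $x_\pi$ be a charge on $V_\pi$ with $|x_\pi|\le M$.
Assume that $x_\pi$ and $x_{\pi'}$ have the same image on $V_{\pi\cap\pi'}$
whenever $\pi\cap\pi'$ is a line. Then there is a charge $y$ on $V$ such that
$|y|\le3qM$ and $(j_\pi)_*y=x_\pi$ for all $\pi$.
\end{lemma}
\begin{proof}
We use only that $N=\sum_\pi|x_\pi|\le 3qM$. Assuming $N>0$, we find $f\in V$ and
$\theta\in\F_3$ such that subtracting $\theta\one_{j_\pi f}$ from each $x_\pi$
decreases $N$. This operation preserves the compatibility, and the assertion
follows by iteration.

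\emph{Step 1.} Let $L_\pi$ be the support of $x_\pi$. There are $Nq^2$ pairs
$(g,w)$ with $g\in L_\pi$ and $w$ a point of $\pi$. We call such a pair
\emph{single} if $g$ is single in $L_\pi$ for the restriction to $w$. Applying
(\ref{eqsepset}) in each of the two free variables of $\pi$, we see that the
images of $L_\pi$ at the points of $\pi$ have in total at least
$(1-\eps)^2q^2|L_\pi|$ elements. Hence at most $4\eps Nq^2$ pairs are not single.

We call $(g,w)$ \emph{good} if, for each of the three planes through $w$, exactly
one element of the support has the same restriction to $w$ as $g$. The three
charges have the same image on $V_w$. If $(g,w)$ is single, each of the three
supports therefore contains at least one such element. If in addition it is not
good, one of them contains at least two. For given $w$ and given value of the
restriction, there are then at most two single pairs and at least two pairs which
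are not single. It follows that at most $8\eps Nq^2$ pairs are not good.

The three elements associated with a good pair carry the same charge. Any two of
them agree on the common line of their planes. Indeed, the first one is single
for the restriction to that line, so by compatibility it agrees there with some
element of the second support. Only one element of that support has the right
restriction to $w$.

\emph{Step 2.} We choose $g$ such that $(g,w)$ is good for all but $8\eps q^2$
points $w$. By symmetry we can assume that its plane is $\{z_1=a\}$. We let
$\theta$ be the charge at $g$, and say that $(b,c)$ is good if $(g,(a,b,c))$ is.
A good $(b,c)$ determines elements $g_b$ and $g'_c$ of the supports on $\{z_2=b\}$
and $\{z_3=c\}$. They have charge $\theta$ and agree on their common line. The
element $g_b$ does not depend on $c$, because it is the only element of its
support which agrees with $g$ on $\{z_1=a,z_2=b\}$. Likewise $g'_c$ does not
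depend on $b$.

Let $Z_2$ be the set of those $b$ for which $(b,c)$ is good for all but $80\eps q$
values of $c$. Then $|Z_2|\ge 0.9q$. We pick distinct $b_1,\dots,b_s\in Z_2$ and
let $Z_3$ be the set of those $c$ for which all $(b_i,c)$ are good. Then
$|Z_3|\ge(1-80\eps s)q\ge0.9q$.

By the Chinese remainder theorem, a polynomial of degree less than $s^2$ is
determined by its jets at $s$ points, and these jets can be prescribed. Let
$f\in V$ have the restrictions $g_{b_1},\dots,g_{b_s}$. For $c\in Z_3$, the element
$g'_c$ agrees with $f$ on $s$ parallel lines, and so it is the restriction of $f$.
For $b\in Z_2$, the pair $(b,c)$ is good for at least $0.8q\ge s$ values
$c\in Z_3$, and so $g_b$ is also the restriction of $f$. The subtraction therefore
removes a point from at least $1.8q$ supports, and adds a point to at most $1.2q$
of them.
\end{proof}

Lemma \ref{lemglue} lowers the dimension from $s^6$ to $s^5$, at the price of
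compatibility conditions. In order to iterate it we need to carry such conditions
along. A \emph{diagram} $\calS$ is a finite family of vector spaces together with
a finite family of linear maps between them, called arrows. Its \emph{size} is the
number of spaces plus the number of arrows, and its \emph{width} is the largest
dimension of a space. A \emph{solution} is a choice of a charge $x_E$ on each space
$E$ such that $A_*x_E=x_{E'}$ for each arrow $A:E\to E'$. It is \emph{$M$-sparse} if
$|x_E|\le M$ for all $E$.

\begin{lemma}[Reduction]\label{lemred}
Let $\calS$ have width at most $s^6$. Then there is a diagram $\calS'$ of width at
most $s^5$, whose size is at most $q^3$ times that of $\calS$. Each space of
$\calS'$ is equipped with a linear map from one space of $\calS$, and:
\begin{enumerate}
\item[(i)] these maps send solutions of $\calS$ to solutions of $\calS'$;
\item[(ii)] each $M$-sparse solution of $\calS'$ is the image of a $3qM$-sparse
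solution of $\calS$;
\item[(iii)] each space of $\calS$ of dimension at most $1000$ is also a space of
$\calS'$, equipped with the identity map.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1.} We embed each space $E$ in its own copy of $V$ and choose a
projection $P$ of $V$ onto $E$. We replace $E$ by $V$, compose the arrows leaving
$E$ with $P$, and add $P:V\to V$ as an arrow. Since $P_*x=x$ holds exactly when $x$
is supported in $E$, the solutions are unchanged. We can thus assume that all
spaces are copies of $V$.

For each copy we put into $\calS'$ the spaces $V_\sigma$ of all planes and lines,
equipped with the maps $j_\sigma$. The restrictions from planes to lines are taken
as arrows.

\emph{Step 2.} Let $\phi:V\to H$ be linear, with $\dim H\le s$. We describe how to
\emph{record} $\phi$ in $H$. Writing $f=\sum_{i<s^2}f_i(z_2,z_3)z_1^i$, we have
$\phi(f)=\sum_i\phi_i(f_i)$ for suitable linear maps $\phi_i$. We set
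\begin{equation*}
\tilde\phi(f)=\sum_{i<s^2}\big(\phi_0(f_i),\dots,\phi_{s^2-1}(f_i)\big)\,z_1^i\,.
\end{equation*}
This is an element of the space $\tilde H$ of polynomials of degree less than $s^2$
with coefficients in $H^{s^2}$, which has dimension at most $s^5$. The map $\phi$
factors through $\tilde\phi$, and $j_a\tilde\phi$ factors through
$V_{\{z_1=a\}}$. We add to $\calS'$ the space $\tilde H$, equipped with
$\tilde\phi$, and the spaces $j_a\tilde H$ for $a\in Z$, equipped with
$j_a\tilde\phi$. We also add the resulting arrows
\begin{equation*}
\tilde H\to H\,,\qquad \tilde H\to j_a\tilde H\,,\qquad
V_{\{z_1=a\}}\to j_a\tilde H\,.
\end{equation*}

\emph{Step 3.} For each original space $E$ of dimension at most $1000$, we add $E$
to $\calS'$, equipped with $P$, and record $P$ in it. This gives (iii).

We now identify $V$ linearly with the polynomials of degree less than $s^6$ in one
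variable, and denote by $\eta_b:V\to\F^s$ the jet at $b$. For each arrow $A$ and
each $b\in Z$ we add a space $H_{A,b}=\F^s$, equipped with the map $\eta_b$ from
the target of $A$. In it we record both $\eta_b$, on the target of $A$, and
$\eta_bA$, on the source of $A$. This completes the definition of $\calS'$. The size
has grown at most by a factor $20q^2\le q^3$, and (i) holds by construction.

\emph{Step 4.} Let $x$ be an $M$-sparse solution of $\calS'$. On each copy of $V$,
Lemma \ref{lemglue} gives a charge $y$ with $|y|\le3qM$ which has the prescribed
images on planes and lines. Let $\phi$ be recorded in $H$. The charge
$\tilde\phi_*y-x_{\tilde H}$ has at most $p$ points, and its image under each $j_a$
vanishes. By (\ref{eqsepcharge}) it is zero, and hence $\phi_*y=x_H$.

If $y$ and $y'$ are the charges on the source and the target of an arrow $A$, it
follows that $A_*y-y'$ has vanishing image under each $\eta_b$. This charge has at
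most $6qM\le p$ points, so it is zero as well. This proves (ii).
\end{proof}

\begin{theorem}[Testing]\label{theotest}
Let $D\ge1000$ and $p\ge D^{10000}$. Let $\Phi$ be a family of at most $p^{1/30}$
linear maps from $\F^D$ to spaces of dimension at most $1000$. Then there is a
nonempty family $\Psi$ of at most $p^{1/10}$ linear maps from $\F^D$ to spaces of
dimension at most $10^{18}$, with the following property. If a charge $x$ on $\F^D$
obeys $|\psi_*x|\le\sqrt p$ for all $\psi\in\Psi$, then there is a charge $y$ on
$\F^D$ such that
\begin{equation*}
|y|\le p^{2/3}\qquad\text{and}\qquad
\phi_*y=\phi_*x\quad\text{for all }\phi\in\Phi\cup\Psi\,.
\end{equation*}
\end{theorem}
\begin{proof}
Let $\calS_0$ consist of $\F^D$, the maps in $\Phi$ and their targets. Set $s_0=D$
and $s_{i+1}=\lceil s_i^{5/6}\rceil$, and let $I$ be the first index with
$s_I<1000$. For $i<I$ we have $s_{i+1}\le s_i^{6/7}\le s_i/2$. Therefore
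$\prod_{i<I}s_i\le D^7$ and $\sum_{i<I}1/s_i\le1/500$, and the numbers $q_i$ given
by (\ref{eqparam}) obey
\begin{equation*}
\prod_{i<I}q_i\le D^{77}p^{1/125}\le p^{1/60}\,.
\end{equation*}
We set $M_I=\sqrt p$ and $M_i=3q_iM_{i+1}$, so that $M_0\le p^{1/2+1/30}$. Lemma
\ref{lemred}, with $s=s_i$ and $M=M_{i+1}$, produces successively diagrams
$\calS_{i+1}=\calS_i'$ of width at most $s_{i+1}^6$. The last one has width less
than $10^{18}$ and size at most $3p^{1/30}p^{1/20}\le p^{1/10}$.

Each space of $\calS_I$ receives by composition a linear map from $\F^D$. We let
$\Psi$ be the family of these maps. By (i), the images of $x$ form a solution of
$\calS_I$, which is $M_I$-sparse by assumption. By (ii), it is the image of an
$M_0$-sparse solution of $\calS_0$, and we let $y$ be the component of the latter
on $\F^D$. Finally, (iii) shows that $\Phi\subset\Psi$.
\end{proof}

\section{Doubling}\label{secfill}
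\subsection{Main result}
Let $T$ be an integral cycle made of edges of the lattice $\Z^n$. We denote by
$\FV_\square(T)$ the least mass of an integral chain of lattice squares with
boundary $T$.

\begin{theorem}[Doubling]\label{theomain}
There is $c>0$ such that for every $n\ge3$ the following holds.
\begin{enumerate}
\item[(i)] There is a smooth Jordan curve $T$ in $\R^n$ with
\begin{equation*}
\FV(T)\ge c\log n\;\FV(2T)\,.
\end{equation*}
\item[(ii)] There is a nonzero integral cycle $T$ of edges of $[0,1]^n$ with
\begin{equation*}
\FV_\square(T)\ge c\,n^c\;\FV_\square(2T)\,.
\end{equation*}
\end{enumerate}
\end{theorem}
Since $\FV_\R(T)\le\frac12\FV(2T)$, the same lower bounds hold for the ratio
between integral and real filling areas. In (ii) the ratio cannot exceed $2n$.
Indeed, collapsing the coordinates one at a time gives
$\FV_\square(T)\le n\mass(T)$, whereas $\mass(2T)\le4\FV_\square(2T)$.

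We now describe the graphs on which the proof is based. A \emph{coloured graph} is
a finite connected simple graph $X$ whose edges have colours in $\Z/5\Z$, in such a
way that each vertex $u$ meets exactly one edge of each colour $i$. We write $us_i$
for the other end of this edge, and $|X|$ for the number of vertices. The edges of
colours $i$ and $i+1$ form disjoint cycles, the \emph{faces} of type $i$. An
\emph{arc} of type $i$ is a walk whose colours alternate between $i$ and $i+1$. In
particular every edge is an arc. The following result is proved in Section
\ref{secgraph}.

\begin{proposition}\label{propgraph}
There is $C_0$ such that, for all integers $h\ge C_0$ and $n\ge h^{C_0}$, there are
a coloured graph $X$ and a map $f$ from its vertices to $\{0,1\}^n$ with the
following properties, where $\delta(u,u')=\frac hn\|f(u)-f(u')\|_1$.
\begin{enumerate}
\item[(i)] At least $|X|/46$ vertices have to be removed in order to make $X$
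bipartite.
\item[(ii)] If $u$ and $u'$ are joined by an arc with $\ell$ edges, then
$\delta(u,u')\le\min\{h,\,8(1+\ell/h)\}$.
\item[(iii)] If $\delta(u,u')<h/8$, then $u$ and $u'$ are joined by a path which is
shorter than one third of the girth of $X$, and which is a concatenation of at most
$32\,\delta(u,u')$ arcs.
\end{enumerate}
\end{proposition}

We treat the two parts of Theorem \ref{theomain} together, setting $\alpha=2$ in
the first case and $\alpha=1$ in the second. The ratios do not change under
scaling. We can therefore work with $F=(h/n)^{1/\alpha}f$, which obeys
\begin{equation*}
\|F(u)-F(u')\|_\alpha^\alpha=\delta(u,u')\,.
\end{equation*}
For $\alpha=2$ we let $[u,u']$ be the segment from $F(u)$ to $F(u')$, and a
\emph{filling} is an integral current. For $\alpha=1$ we let $[u,u']=-[u',u]$ be a
shortest path from $F(u)$ to $F(u')$ in the rescaled lattice, and a filling is an
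integral chain of squares of this lattice.

We orient the faces of $X$ arbitrarily. Each edge lies on exactly two faces, so
their sum equals $2\zeta$ for an integral cycle $\zeta$ of $X$. We define $T$ by
replacing each oriented edge $uu'$ in $\zeta$ with $[u,u']$. We shall bound the
filling area of $2T$ from above and that of $T$ from below.

\subsection{Proof of the upper bound}
\begin{lemma}\label{lemupper}
The cycle $2T$ has a filling of mass at most $C|X|$.
\end{lemma}
\begin{proof}
If three vertices have mutual $\delta$-distances at most $\Delta$, then
$[u,u']+[u',u'']+[u'',u]$ has a filling of mass at most $9\Delta^{2/\alpha}$. For
$\alpha=2$ one takes the flat triangle. For $\alpha=1$ one uses that a closed
lattice path with $m$ steps bounds at most $m^2$ squares, as is seen by sorting its
steps by direction.

Consider a face $u_0,u_1,\dots,u_\ell=u_0$. Let $P_j$ be the closed polygon which
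passes through those $u_i$ whose index is a multiple of $2^j$ and ends at $u_\ell$.
Then $P_j=0$ for $2^j\ge\ell$. For $2^j<\ell$, the difference $P_j-P_{j+1}$ is a
sum of at most $\ell2^{-j}$ triangles, each with its vertices on an arc of at most
$2^{j+1}$ edges. By Proposition \ref{propgraph}(ii), the polygon $P_0$ has a
filling of mass at most
\begin{multline*}
9\ell\sum_{j\ge0}2^{-j}\min\big\{h,\,8(1+2^{j+1}/h)\big\}^2\\
\le C\ell\Big(\sum_{2^j\le h}2^{-j}+\sum_{h<2^j\le h^2}\frac{2^j}{h^2}
+\sum_{2^j>h^2}\frac{h^2}{2^j}\Big)\le C\ell\,.
\end{multline*}
The lengths of the faces add up to $5|X|$, and the assertion follows.
\end{proof}

\subsection{Proof of the lower bound}
We first show that $\zeta$ cannot be assembled from few arcs.

\begin{lemma}\label{lemarcs}
If the chain $\zeta$ is a sum of $m$ arcs, then $m\ge|X|/92$.
\end{lemma}
\begin{proof}
We assign a type to each of the $m$ arcs. Let $Y_i$ be twice the sum of the arcs of
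type $i$, minus the sum of the oriented faces of type $i$. Then $\sum_iY_i=0$. Let
$Y_i(u,j)$ be the coefficient in $Y_i$ of the edge from $u$ to $us_j$. It is odd for
$j\in\{i,i+1\}$ and zero otherwise. In particular
\begin{equation*}
Y_i(u,i)+Y_{i-1}(u,i)=0\,.
\end{equation*}
If $u$ is not an endpoint of one of the arcs, then $\partial Y_{i-1}$ vanishes at
$u$, which means that
\begin{equation*}
Y_{i-1}(u,i-1)+Y_{i-1}(u,i)=0\,.
\end{equation*}
For such $u$ the odd number $a(u)=Y_i(u,i)$ therefore does not depend on $i$. If
neither $u$ nor $us_i$ is an endpoint, then $a(us_i)=Y_i(us_i,i)=-a(u)$. The sign of
$a$ is thus a bipartition of the graph which remains after removing at most $2m$
vertices. We conclude by Proposition \ref{propgraph}(i).
\end{proof}

In order to pass from currents to arcs we use the structure theorem for integral
$1$-currents. It states that such a current without boundary is a countable sum of
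closed Lipschitz curves whose lengths add up to its mass, see
\cite[4.2.25]{Federer} and, for a detailed proof, \cite[Theorem 2.5]{CGM}. In
particular these curves lie in the support of the current.

\begin{lemma}\label{lemlower}
Let $h$ be sufficiently large and let $U$ be a filling of $T$. Then
$\mass(U)\ge c|X|\log h$ if $\alpha=2$, and $\mass(U)\ge c|X|h$ if $\alpha=1$.
\end{lemma}
\begin{proof}
In this proof distances and lengths refer to the norm $\|\cdot\|_\alpha$.

\emph{Step 1.} Let $R=\frac12(h/8)^{1/\alpha}$, let $B_u$ be the open ball of
radius $R$ around $F(u)$, and let $\Omega$ be the union of these balls. If $B_u$
meets $B_{u'}$ then $\delta(u,u')<h/8$. In this case we let $\sigma(u,u')$ be the
path of Proposition \ref{propgraph}(iii), seen as a $1$-chain of $X$. A closed walk
shorter than the girth is zero as a chain. Hence
$\sigma(u,u')+\sigma(u',u'')=\sigma(u,u'')$ whenever the three balls have a common
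point.

Let $(\chi_u)$ be a smooth partition of unity on $\Omega$ subordinate to the balls.
On $B_u$ we define $g_u=\sum_{u'}\chi_{u'}\,\sigma(u,u')$, a function with values in
the real $1$-chains of $X$. On $B_u\cap B_{u'}$ we have $g_u-g_{u'}=\sigma(u,u')$.
The forms $dg_u$ therefore define a closed vector-valued $1$-form $\omega$ on
$\Omega$. If a closed Lipschitz curve $\gamma$ is cut into consecutive pieces
contained in $B_{u_1},\dots,B_{u_m}$, and $u_{m+1}=u_1$, then
\begin{equation}\label{eqperiod}
\int_\gamma\omega=\sum_{i=1}^m\sigma(u_i,u_{i+1})\,.
\end{equation}
For an edge $uu'$ the path $[u,u']$ has length at most $16$, and $\sigma(u,u')$ is
the edge itself. Since $\zeta$ is a sum of closed walks, (\ref{eqperiod}) gives
$T(\omega)=\zeta$.

\emph{Step 2.} Let $\varrho$ be the distance from the image of $F$. By slicing
\cite[4.2.1, 4.3]{Federer}, for almost every $r\in(16,R/2)$ the current
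\begin{equation*}
T_r=T-\partial\big(U\llcorner\{\varrho<r\}\big)
\end{equation*}
is an integral cycle supported in $\{\varrho=r\}$. Since $\omega$ is closed on
$\Omega$, we have $T_r(\omega)=\zeta$. We decompose $T_r$ into closed curves and
denote their total length by $L(r)$. Then
\begin{equation}\label{eqcoarea}
L(r)\le\sqrt2\,\mass(T_r)\,,\qquad
\int_{16}^{R/2}\mass(T_r)\,dr\le\sqrt2\,\mass(U)\,.
\end{equation}
For $\alpha=2$ this holds without the factors $\sqrt2$. For $\alpha=1$ the currents
$U$ and $T_r$ are carried by coordinate squares, on which the two norms differ at
most by this factor.

\emph{Step 3.} Let $\gamma$ be one of the closed curves, and let $\ell$ be its
length. If $\ell\le r$, then $\gamma$ lies in one ball and $\int_\gamma\omega=0$.
Otherwise we cut $\gamma$ into at most $2\ell/r$ pieces of length at most $r$. We
choose $u_i$ such that $F(u_i)$ is at distance $r$ from the initial point of the
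$i$-th piece. This piece lies in $B_{u_i}$, and
$\delta(u_i,u_{i+1})\le(3r)^\alpha$. By (\ref{eqperiod}) and Proposition
\ref{propgraph}(iii), the chain $\int_\gamma\omega$ is a sum of at most
$576\,\ell r^{\alpha-1}$ arcs.

Summing over the curves, we have written $\zeta$ as a sum of at most
$576\,L(r)r^{\alpha-1}$ arcs. Lemma \ref{lemarcs} gives
$L(r)\ge c|X|r^{1-\alpha}$, and the assertion follows from (\ref{eqcoarea}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
For bounded $n$ one can take a circle or the boundary of a square, and choose $c$
small. For large $n$ we set $h=\lfloor n^{1/C_0}\rfloor$. Lemmas \ref{lemupper} and
\ref{lemlower} give (ii). They also give the inequality in (i) for a nonzero
polyhedral cycle $T$.

This cycle is a sum of closed polygons, which we join into a single one by segments
traversed once in each direction. Since $n\ge3$, moving the vertices slightly and
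rounding the corners produces a smooth Jordan curve. It differs from $T$ by the
boundary of an integral current of arbitrarily small mass. Both $\FV(T)$ and
$\FV(2T)$ are positive and change arbitrarily little, and (i) follows.
\end{proof}

\section{Construction of the graph}\label{secgraph}
It remains to prove Proposition \ref{propgraph}. We start from a graph $B$ of large
girth and encode its walks by charges. The graph $X$ will be the cover of $B$ which
remembers only a few images of these charges. Throughout this section $h$ is a
sufficiently large integer.

\subsection{The base graph}
We use the following theorem of Morgenstern \cite[Theorem 5.13]{Morgenstern}, in the
case $q=4$. For every even $d$, the group
$G=\mathrm{SL}_2(\F_{4^d})=\mathrm{PSL}_2(\F_{4^d})$ is generated by five
involutions $s_i$ whose Cayley graph $B$ has girth at least
$\frac23\log_4|G|\ge d$. Further, all eigenvalues of its adjacency matrix other
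than $5$ lie in $[-4,4]$. We take $d=4h^2$, and give the edge from $v$ to $vs_i$ the
colour $i$.

Let $\calE=G\times\Z/5\Z$ be the set of oriented edges. The reverse of $e=(v,i)$ is
$\bar e=(vs_i,i)$, and its origin is $o(e)=v$. A walk $e_1,\dots,e_\ell$ from $v$ to
$v'$ defines on $\calE$ the charge $x=\sum_m(\one_{e_m}-\one_{\bar e_m})$, which
obeys
\begin{equation}\label{eqflow}
x(e)+x(\bar e)=0\ \text{ for all } e\,,\qquad o_*x=\one_v-\one_{v'}\,.
\end{equation}

We need a linear operator which detects the changes of face along a path. To
$(v,i)\in\calE$ we associate a \emph{comb}. Its spine is the path with $h$ vertices
$v\gamma_{i,0},\dots,v\gamma_{i,h-1}$ which starts at $v$ and has the colours
$i-1,i+1,i-1,\dots$. Its teeth are the oriented edges $(v\gamma_{i,j},i)$. For a
charge $x$ on $\calE$, we let $\Lambda x(v,i)$ be the sum of $x$ over the teeth.
Equivalently,
\begin{equation}\label{eqlambda}
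\Lambda x=\sum_{j=0}^{h-1}(\tau_j)_*x\,,\qquad
\tau_j(v,i)=(v\gamma_{i,j}^{-1},i)\,.
\end{equation}
Each oriented edge is a tooth of exactly $h$ combs, once in each position. In
particular $|\Lambda x|\le h|x|$.

\begin{lemma}\label{lemcomb}
Let $x$ be the charge of a walk in $B$ with $\ell\ge1$ edges.
\begin{enumerate}
\item[(i)] If the walk is an arc, then $|\Lambda x|\le4\ell+4h$.
\item[(ii)] If the walk is a simple path and $\ell\le h^2$, then it is a
concatenation of at most $2|\Lambda x|/h$ arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_\ell$ be the vertices of the walk, and let $i_m$ be the colour of
the edge $e_m$ from $v_{m-1}$ to $v_m$.

(i): Up to at most four unit charges, $x$ is the sum of the differences
$\one_{e_{m+2}}-\one_{\bar e_m}$. The two edges in such a difference have the same
colour $i$, and their origins are joined by an edge of colour $i\pm1$. A comb which
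has only one of them as a tooth must have it in the first or in the last position.
There are at most four such combs.

(ii): We call $m$ \emph{regular} if the sequence $i_{m+1},\dots,i_\ell$ contains a
colour different from $i_m\pm1$, and the first such colour is $i_m$. Let $b$ be the
number of indices which are not regular. The index $\ell$ is one of them.

If $m$ is regular, then $i_{m+1}=i_m\pm1$, because $i_{m+1}\ne i_m$. If $m+1$ is
regular as well, then $i_{m+2}\in\{i_m,i_m\pm2\}$. This colour differs from
$i_m\pm1$, and therefore $i_{m+2}=i_m$. Each maximal run of regular indices thus
forms an arc, and the path is a concatenation of at most $2b$ arcs.

Let now $m$ be not regular, and consider one of the $h$ combs which have $\bar e_m$
as a tooth. The spine and the path have together fewer edges than the girth. Their
union is therefore a tree, and their intersection is a subpath $v_m,\dots,v_{m'}$
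with colours $i_m\pm1$. Apart from $\bar e_m$, the only tooth which could lie in the
support of $x$ is $e_{m'+1}$. It would then have colour $i_m$, and $m$ would be
regular. Hence $\bar e_m$ is the only tooth in the support. It follows that these
$hb$ combs are distinct and that $\Lambda x=-1$ on each of them, so that
$|\Lambda x|\ge hb$.
\end{proof}

\subsection{The cover}
In order to apply Theorem \ref{theotest}, we realize $\calE$ as a subset of a vector
space which is defined by equations in few variables. A basis of $\F_{4^d}$ over
$\F_2$ gives a binary code $\kappa(v)$ of length $8d$ for each matrix $v\in G$.
Three more digits give a code $\kappa(e)$ for each $e\in\calE$. In this code the
determinant is quadratic over $\F_2$, and multiplication by a fixed matrix is linear.
Hence there is a circuit of NAND gates, of size at most $h^C$, which checks whether
its input is the code of some $e\in\calE$, and which computes $\kappa(\bar e)$ and
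all $\kappa(\tau_je)$.

Let $D$ be the total number of inputs and gates, so that $h\le D\le h^C$. We choose a
prime $p$ with $D^{10000}\le p\le2D^{10000}$, and set $\F=\F_p$. We identify
$e\in\calE$ with the vector in $\F^D$ which lists the values of all inputs and gates.
We regard the codes as vectors in $\F^D$ by appending zeros. Then:
\begin{enumerate}
\item[(a)] The set $\calE\subset\F^D$ is defined by $D+1$ equations, each in at most
three coordinates. They are $t^2=t$ for each input, $t=1-t't''$ for each gate, and
$t=1$ for the result of the check.
\item[(b)] The $h+3$ maps which send $e$ to $\kappa(e)$, $\kappa(\bar e)$,
$\kappa(o(e))$ and $\kappa(\tau_je)$ are restrictions of linear maps
$K:\F^D\to\F^D$.
\end{enumerate}

We identify $\F^D$ with the polynomials of degree less than $D$. We use jets with
$s=900$, on a set $Z$ of $q=\lceil p^{1/100}\rceil$ points. Lemma \ref{lemsep}
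applies with $\eps=1/4$, so that
\begin{equation}\label{eqhalf}
\frac1q\sum_{a\in Z}|(j_a)_*y|\ge\frac12|y|\qquad\text{whenever }|y|\le p\,.
\end{equation}
Let $\Phi$ consist of the maps $j_aK$, with $K$ as in (b), and of the maps $(A,j_a)$,
where $A$ reads the coordinates which occur in one of the equations in (a). Here $a$
runs over $Z$. There are at most $(2D+4)q\le p^{1/30}$ such maps, and their targets
have dimension at most $903$. Let $\Psi$ be given by Theorem \ref{theotest}.

For a charge $x$ on $\calE$ we write $[x]=(\phi_*x)_{\phi\in\Phi\cup\Psi}$. These
families form a vector space $W$ over $\F_3$, of dimension at most $p^C\le h^C$. We
define
\begin{equation}\label{eqnorm}
\|[x]\|=\frac1{hq}\sum_{a\in Z}\Big(|(j_a\kappa)_*x|+|(j_a\kappa)_*\Lambda x|\Big)
+\frac1{h|\Psi|}\sum_{\psi\in\Psi}|\psi_*x|\,.
\end{equation}
By (\ref{eqlambda}) and (b), this depends only on $[x]$. From the definition and
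(\ref{eqhalf}) we obtain
\begin{equation}\label{eqnormbounds}
\|[x]\|\le\frac{2|x|+|\Lambda x|}{h}\,,\qquad\text{and}\qquad
\|[x]\|\ge\frac{|x|+|\Lambda x|}{2h}\quad\text{if }h|x|\le p\,.
\end{equation}

On $G\times W$ we consider the five involutions
\begin{equation*}
(v,w)s_i=\big(vs_i,\ w+[\one_e-\one_{\bar e}]\big)\,,\qquad e=(v,i)\,,
\end{equation*}
and we let $X$ be a connected component of the resulting graph. It is a coloured
graph which covers $B$. Its girth is therefore at least $4h^2$, and
\begin{equation}\label{eqsize}
\log|X|\le h^C\,.
\end{equation}
For $u=(v,w)$ and $u'=(v',w')$ in $X$ we set $\rho(u,u')=\|w'-w\|$. The next lemma
shows that vertices which are close for $\rho$ are also close in the graph.

\begin{lemma}\label{lemshort}
If $\rho(u,u')\le h$, then $u$ and $u'$ are joined by a path with at most $h^2$ edges,
which is a concatenation of at most $4\rho(u,u')$ arcs. In particular,
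$\rho(u,u')\ge1/4$ for all $u\ne u'$.
\end{lemma}
\begin{proof}
We join $u$ to $u'$ by any walk, and let $x$ be the charge of its projection to $B$.
Then $w'-w=[x]$, and (\ref{eqnorm}) gives $|\psi_*x|\le h^2|\Psi|\le\sqrt p$ for all
$\psi\in\Psi$. Let $y$ be the charge on $\F^D$ given by Theorem \ref{theotest}.

Fix one of the equations in (a), and let $y'$ be the restriction of $y$ to the points
which violate it. The images of $y$ and $x$ under $(A,j_a)$ coincide, and $x$ is
supported in $\calE$. Hence $(j_a)_*y'=0$ for all $a$, and $y'=0$ by (\ref{eqhalf}).
Thus $y$ is supported in $\calE$, and $[y]=[x]$.

Consider the charges $e\mapsto y(e)+y(\bar e)$ and $o_*y-\one_v+\one_{v'}$. Each has
at most $p$ points. By (b), their images under the maps $j_a\kappa$ are unchanged if
$y$ is replaced by $x$, and therefore they vanish. Using (\ref{eqhalf}) again, we see
that $y$ obeys (\ref{eqflow}).

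Since $h|y|\le hp^{2/3}\le p$, we obtain from (\ref{eqnormbounds})
\begin{equation*}
|y|+|\Lambda y|\le2h\rho(u,u')\le2h^2\,.
\end{equation*}
The support of $y$ consists of at most $h^2$ unoriented edges, and so it is a forest.
At each leaf $o_*y$ is nonzero. By (\ref{eqflow}), either $y=0$ and $u=u'$, or the
forest is a simple path from $v$ to $v'$ and $y$ is the charge of this path. In the
second case, the lift of the path which starts at $u$ ends at $(v',w+[y])=u'$. The
bound on the number of arcs follows from Lemma \ref{lemcomb}(ii).
\end{proof}

\subsection{Embedding in the cube}
\begin{proof}[Proof of Proposition \ref{propgraph}]
\emph{Step 1.} We first prove (i). This is the point where we use that charges take
values in $\F_3$. For a complex function $\varphi$ on the vertices of $B$ or $X$, let
$Q(\varphi)$ be the sum of $|\varphi(u)+\varphi(u')|^2$ over all edges $uu'$. On $B$
the eigenvalue bound gives $Q(\varphi)\ge\sum|\varphi|^2$.

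The translations of $W$ which preserve $X$ form a group $W_0$ of automorphisms, which
acts simply transitively on each fibre of $X\to B$. Assume that $\varphi$ transforms
by a character of $W_0$. The map $re^{it}\mapsto re^{3it}$ is odd, is $3$-Lipschitz,
and preserves the modulus. Its composition with $\varphi$ is constant on the fibres,
since the character takes values in the cube roots of unity. The inequality on $B$
then gives
\begin{equation}\label{eqgap}
Q(\varphi)\ge\frac19\sum_{u}|\varphi(u)|^2\,.
\end{equation}
Functions belonging to different characters are orthogonal for both quadratic forms.
Hence (\ref{eqgap}) holds for all $\varphi$ on $X$.

Assume that $X$ becomes bipartite after removing $m$ vertices. We take $\varphi=\pm1$
on the two classes and $\varphi=0$ on the removed vertices. Then
$5m\ge Q(\varphi)\ge(|X|-m)/9$, which is (i).

\emph{Step 2.} By (\ref{eqnorm}), there are linear forms $\lambda_k$ on $W$ and weights
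$m_k>0$ such that $\|w\|$ is the sum of those $m_k$ for which $\lambda_k(w)\ne0$. We
select each index $k$ independently with probability $1-e^{-m_k/h}$. We then choose a
uniformly random $\{0,1\}$-valued function of the values of the selected forms. This
defines a random function on $X$, whose values at $u$ and $u'$ differ with probability
\begin{equation*}
P(u,u')=\tfrac12\big(1-e^{-\rho(u,u')/h}\big)\,.
\end{equation*}
This number lies between $\frac14\min\{1,\rho/h\}$ and $\frac12\min\{1,\rho/h\}$. By
Lemma \ref{lemshort}, it is at least $1/(16h)$ for $u\ne u'$.

We let the components of $f$ be $n$ independent copies of this function. By the
Chernoff bound, $\|f(u)-f(u')\|_1$ lies between $\frac12nP(u,u')$ and $2nP(u,u')$,
except with probability at most $2e^{-n/(128h)}$. By (\ref{eqsize}), if $C_0$ is large
and $n\ge h^{C_0}$, there is a choice of $f$ for which this holds for all pairs. Then
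\begin{equation}\label{eqdeltarho}
\tfrac18\min\{h,\rho\}\le\delta\le\min\{h,\rho\}\,.
\end{equation}

\emph{Step 3.} If $u$ and $u'$ are joined by an arc with $\ell$ edges, then
(\ref{eqnormbounds}) and Lemma \ref{lemcomb}(i) give $\rho(u,u')\le4+8\ell/h$. Together
with (\ref{eqdeltarho}) this proves (ii). If $\delta(u,u')<h/8$, then (\ref{eqdeltarho})
gives $\rho(u,u')\le8\delta(u,u')<h$. Since the girth of $X$ is at least $4h^2$,
assertion (iii) follows from Lemma \ref{lemshort}.
\end{proof}

\end{document}
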